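\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Counting the lattice points of a panoptigon by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification.} Primary 52B20; Secondary 52C05, 14T15}
\footnotetext{\emph{Key words and phrases.} panoptigons, parity classes, lattice width, big face graphs}}

\begin{abstract}
A panoptigon is a convex lattice polygon in which some lattice point sees all the others. Morrison and Tewari proved that a panoptigon of lattice width at least $3$ has at most $13$ lattice points. We replace their case analysis by a short argument that explains the bound as $1+4+4+4$, with one term for each residue class modulo $2$. As an application, we prove by hand their computer-assisted result that no big face graph of genus at least $12$ is tropically planar.
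\end{abstract}

\section{Introduction}

A point $q\in\Z^2$ is \emph{visible} from a point $p\in\Z^2$ if no lattice point lies strictly between them. Herzog and Stewart \cite{hs} studied the patterns that visible and invisible points can form. Morrison and Tewari \cite{mt} considered patterns that are convex and contain the observer. They call a convex lattice polygon $P$ a \emph{panoptigon} if all of $P\cap\Z^2$ is visible from one of its own points. The hexagon in Figure \ref{figure:hexagon} is an example.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.65]
\draw[fill=gray!25] (1,0)--(-1,2)--(-1,0)--(1,-2)--cycle;
\draw (1,0)--(-1,0);
\begin{scope}[shift={(6,0)}]
\draw[fill=gray!25] (0,1)--(-2,1)--(0,-1)--(2,-1)--cycle;
\draw (0,1)--(0,-1);
\end{scope}
\begin{scope}[shift={(12,0)}]
\draw[fill=gray!25] (1,1)--(-1,1)--(-1,-1)--(1,-1)--cycle;
\draw (1,-1)--(-1,1);
\end{scope}
\foreach \s in {0,6,12}{
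\begin{scope}[shift={(\s,0)}]
\draw[thick] (1,1)--(-1,2)--(-2,1)--(-1,-1)--(1,-2)--(2,-1)--cycle;
\foreach \x/\y in {0/0,1/0,-1/0,0/1,0/-1,1/-1,-1/1,1/1,-1/-1,2/-1,-2/1,1/-2,-1/2}
  {\fill (\x,\y) circle (0.08);}
\draw (0,0) circle (0.2);
\end{scope}}
\end{tikzpicture}
\caption{A panoptigon with $13$ lattice points, all visible from the circled origin. Each copy shows a triangulation of the four points in one nonzero class modulo $2$}
\label{figure:hexagon}
\end{figure}

A thin panoptigon can have arbitrarily many lattice points, since the origin sees every lattice point on the line $y=1$. Thinness is measured by the \emph{lattice width} $\lw(P)$, the least value of $\max_P f-\min_P f$ over all nonzero linear forms $f$ with integer coefficients. The main theorem of \cite{mt} says that a panoptigon is either thin or small.

\begin{theorem}[Morrison--Tewari]\label{theorem:13}
Every panoptigon $P$ with $\lw(P)\geq 3$ satisfies $|P\cap\Z^2|\leq 13$.
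\end{theorem}

The proof in \cite[\S 3]{mt} puts a longest lattice segment of $P$ in a normal form, confines the lattice points of $P$ to $30$ candidates through seven exclusion steps, and ends with a case analysis of those candidates. In this paper we give a proof that uses only convexity and the fact that a finite planar point set can be triangulated.

Here is the idea. Put the observer at the origin $O$, so that $O$ is the only point of $P$ in $2\Z^2$. Take the points of $P$ in one of the other three classes modulo $2$, and triangulate them. Every triangle turns out to have $O$ as the midpoint of an edge, so there are at most two triangles and at most four points. The only way for a class to escape this argument is to be collinear, and five collinear points in one class force $\lw(P)\leq 2$.

Sorting lattice points by residue class is a classical device; see \cite{rabinowitz}, or the parity argument in \cite{bk}. Morrison and Tewari apply parity to one row at a time, and our treatment of a collinear class is a version of their cross-section estimate, which gives them a quick bound of $49$ at the end of \cite[\S 3]{mt}. Another close relative is the work of Hamm, Hofscheier, and Kasprzyk \cite{hhk} on polygons with vertices in $\frac12\Z^2$. They also bound collinear points, and they enumerate by computer a list of $106$ polygons which, up to equivalence, includes $\frac12P$ for every $P$ in Theorem \ref{theorem:13} with observer $O$. One of their inequalities specializes to the bound $13$ when $O$ is interior to $P$, but their theorem allows it finitely many exceptions. We use none of these results. The step that we believe to be new is the triangulation of a single class, in Lemma \ref{lemma:four}.

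Theorem \ref{theorem:13} was motivated by \emph{tropically planar} graphs, the skeleta of smooth tropical plane curves \cite{bjms,cdjms}. Following \cite{mt}, a planar graph is a \emph{big face graph} if each of its planar embeddings has a bounded face adjacent along an edge to every other bounded face. Our count also yields the following result, where the \emph{genus} of a graph is its first Betti number.

\begin{theorem}[Morrison--Tewari]\label{theorem:big_face}
No big face graph of genus $g\geq 12$ is tropically planar.
\end{theorem}

In \cite{mt} this is proved for $g\geq 14$ by classifying the maximal polygons of lattice width $3$ and $4$, and for $g=12,13$ by a computer enumeration. The range $g\geq 12$ is sharp \cite[\S 5]{mt}, and the underlying bound on polygons is used in \cite{jmw} to decide which prism graphs are tropically planar. We need neither the classification nor the enumeration, and we do not reprove them.

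Section \ref{section:polygons} fixes our conventions on lattice polygons. Section \ref{section:panoptigons} proves Theorem \ref{theorem:13}, and Section \ref{section:big_face} proves Theorem \ref{theorem:big_face}.

\section{Lattice polygons and parity}\label{section:polygons}

In this section we set up notation. A \emph{polygon} is the two-dimensional convex hull of a finite subset of $\Z^2$. We write $P^\circ$ for the interior of a polygon $P$, and call $g(P)=|P^\circ\cap\Z^2|$ its \emph{genus}.

The four cosets of $2\Z^2$ in $\Z^2$ are the \emph{parity classes}. A lattice point is \emph{even} if it lies in $2\Z^2$, and \emph{odd} otherwise, so there are three odd classes. The midpoint of two lattice points in the same class is a lattice point. In particular, no even point other than $O=(0,0)$ is visible from $O$.

We will change coordinates by matrices in $\mathrm{GL}_2(\Z)$ and by translations by even vectors. These maps preserve lattice points, even points, and lattice width. A suitable matrix makes any given line through two lattice points horizontal.

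The \emph{height} of a point is its $y$-coordinate. For a polygon $P$, let $w(t)$ be the length of its cross-section at height $t$. Suppose that $P$ meets the line $y=c$ and has a point at height $c\pm h$, where $h\geq 1$. Then $P$ contains the triangle spanned by that point and the cross-section at height $c$. Similar triangles give
\begin{equation}\label{equation:slice}
w(c\pm 1)\geq\Big(1-\frac1h\Big)\,w(c),
\end{equation}
with the same choice of sign.

\section{A bound on the size of panoptigons}\label{section:panoptigons}

We begin by bounding a single parity class. We work with arbitrary bounded convex sets, which costs nothing and will be useful in Section \ref{section:big_face}.

\begin{lemma}\label{lemma:four}
Let $K\subset\R^2$ be a bounded convex set whose only even point is $O$, and let $C$ be the set of points of $K$ in one odd parity class. If $C$ is not contained in a line, then $|C|\leq 4$.
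\end{lemma}

\begin{proof}
Triangulate $\conv(C)$ with vertex set exactly $C$. Let $abc$ be any of the triangles, and let $a',b',c'$ be the midpoints of the edges opposite $a,b,c$. These midpoints are lattice points of $K$ that do not belong to $C$, so none of them is in the class of $a$, $b$, and $c$. Moreover,
\[a'-b'=\frac{b-a}{2}=c'-a\notin 2\Z^2,\]
and likewise for the other two pairs of midpoints. Thus $a,a',b',c'$ represent all four parity classes. Since $a$ is odd, one of the midpoints is even, and so equals $O$.

Hence every triangle has $O$ as the midpoint of an edge. Distinct edges of a triangulation have distinct midpoints, so all the triangles share one edge. There are therefore at most two triangles, with at most four vertices in total.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $K\subset\R^2$ be a bounded convex set whose only even point is $O$. If $|K\cap\Z^2|\geq 14$, then $K$ contains nine collinear lattice points.
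\end{cor}

\begin{proof}
There are at least $13$ odd points in $K$, so five of them lie in the same class. By Lemma \ref{lemma:four} these five are collinear. The midpoints of consecutive ones are four more lattice points of $K$ on the same line.
\end{proof}

This is all that we need for the main theorem.

\begin{proof}[Proof of Theorem \ref{theorem:13}]
Let $P$ be a panoptigon with at least $14$ lattice points; we show that $\lw(P)\leq 2$. Translate $P$ so that its observer is $O$, which is then its only even point. By Corollary \ref{cor:dichotomy}, $P$ contains nine collinear lattice points. We may assume that they lie on the line $y=c$, so that $w(c)\geq 8$.

A closed horizontal segment of length at least $4$ at an even height contains two even points. Hence $c$ is odd, and $w(c\pm1)<4$. By \eqref{equation:slice}, $P$ has no point at height $c\pm h$ with $h\geq 2$. All vertices of $P$ thus have height $c-1$, $c$, or $c+1$, and $\lw(P)\leq 2$.
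\end{proof}

Visibility entered only through the absence of a second even point. The bound therefore holds for every polygon of lattice width at least $3$ that meets some parity class in exactly one point.

The bound is attained by the hexagon $H$ of Figure \ref{figure:hexagon}, which has vertices $\pm(1,1)$, $\pm(-2,1)$, $\pm(1,-2)$. Its other lattice points are $O$, $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$, so it is a panoptigon with $13$ lattice points. If $\lw(H)\leq 2$, then since $H=-H$, some nonzero integer linear form $f$ has $|f|\leq 1$ on $H$. Its values at $(1,1)$, $(-2,1)$, $(1,-2)$ are congruent modulo $3$, hence equal. They also sum to zero, which gives the contradiction $f=0$.

\section{Tropically planar big face graphs have genus at most $11$}\label{section:big_face}

We now turn to polygons in which only the interior lattice points are constrained. The plan is to apply Corollary \ref{cor:dichotomy} to $P^\circ$ together with two boundary points, which lowers the bound from $13$ to $11$. We first dispose of long lines.

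\begin{lemma}\label{lemma:long_line}
Let $P$ be a polygon such that $O$ is the only even point of $P^\circ$. If some line meeting $P^\circ$ contains nine lattice points of $P$, then $g(P)\leq 10$.
\end{lemma}

\begin{proof}
We may assume that the line is $y=c$ with $c\geq 0$, so that $w(c)\geq 8$. A cross-section that meets $P^\circ$ lies in $P^\circ$ apart from its endpoints. Hence $w(0)\leq 4$, and $w(t)\leq 2$ for every even $t\neq 0$ such that the line $y=t$ meets $P^\circ$. In particular, $c$ is odd.

Since $O\in P^\circ$, a lowest vertex of $P$ has height $-m$ for some $m\geq 1$. The line $y=c-1$ meets $P^\circ$, and by \eqref{equation:slice},
\[w(c-1)\geq\Big(1-\frac{1}{c+m}\Big)\,w(c)\geq 4.\]
This forces $c=1$ and equality throughout, so $m=1$ and $w(1)=8$. If $P$ had a vertex at height $3$ or more, then the line $y=2$ would meet $P^\circ$ and \eqref{equation:slice} would give $w(2)\geq 4$, which is impossible.

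All interior lattice points therefore have height $0$ or $1$. At height $0$ the only candidates are $O$ and $(\pm1,0)$. The cross-section at height $1$ has length $8$ and contains nine lattice points, so seven of them are interior.
\end{proof}

The next proof uses Pick's theorem \cite{pick}: a polygon with $g$ interior and $b$ boundary lattice points has area $g+\frac b2-1$.

\begin{prop}\label{prop:11}
Let $P$ be a polygon such that $O$ is the only even point of $P^\circ$. Then $g(P)\leq 11$.
\end{prop}

\begin{proof}
Suppose that $g(P)\geq 12$. By Lemma \ref{lemma:long_line}, no line meeting $P^\circ$ contains nine lattice points of $P$.

Two consecutive boundary lattice points cannot both be even, so there is an odd boundary point $p$. Corollary \ref{cor:dichotomy}, applied to the convex set $P^\circ\cup\{p\}$, gives $g(P)+1\leq 13$. Thus $g(P)=12$.

Now suppose that two odd boundary points $p$ and $q$ either are consecutive or lie on no common edge. The set $P^\circ\cup\overline{pq}$ is convex, and its lattice points are $p$, $q$, and the $12$ interior lattice points of $P$. No nine of these are collinear, which contradicts Corollary \ref{cor:dichotomy}. We conclude that
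\begin{itemize}
\item[(i)] even and odd lattice points alternate around the boundary of $P$, and
\item[(ii)] any two odd boundary points lie on a common edge.
\end{itemize}

Some vertex of $P$ is even. Otherwise, by (ii), $P$ is a triangle whose only odd boundary points are its vertices. By (i), each edge then contains exactly one other lattice point, its midpoint, and this point is even. But each vertex is the sum of two of the midpoints minus the third, so it is even after all.

Let $v$ be an even vertex, and let $p$ and $q$ be the boundary lattice points next to it. They are odd, so by (ii) they lie on a common edge, which means that $P$ is the triangle $vpq$. By (i), the edge $\overline{pq}$ contains $2k+1$ lattice points for some $k\geq1$, and at least one of them is even. Change coordinates as in Section \ref{section:polygons} so that this edge lies on the $x$-axis and $v$ has height $h>0$. Then $h$ is even, and $h\geq 4$ because $P^\circ$ contains an even point. The triangle has area $kh$ and $2k+2$ boundary lattice points, so Pick's theorem gives
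\[12=g(P)=k(h-1).\]
Since $h-1$ is odd and at least $3$, we have $h=k=4$. The cross-section at height $2$ now has length $4$, so it contains two even points. Its endpoints are the midpoints of $\overline{vp}$ and $\overline{vq}$, which are not lattice points. Both even points thus lie in $P^\circ$, a contradiction.
\end{proof}

The proposition is sharp. The parallelogram with vertices $\pm(3,2)$ and $\pm(-1,2)$ has $4$, $3$, and $4$ interior lattice points at heights $-1$, $0$, and $1$, all visible from $O$.

To pass from polygons to graphs, we recall the definition of tropical planarity \cite{bjms,cdjms}. Let $\Delta$ be a \emph{unimodular} triangulation of a polygon $P$ of genus at least $2$, that is, a triangulation into lattice triangles of area $\frac12$. Its \emph{weak dual} is the plane graph with a vertex inside each triangle and an edge across each interior edge of $\Delta$. Repeatedly deleting leaves and then suppressing vertices of degree $2$ produces the \emph{skeleton} of $\Delta$. A graph is tropically planar if it is the skeleton of such a $\Delta$ that is also regular. We will not use regularity.

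\begin{proof}[Proof of Theorem \ref{theorem:big_face}]
Let $G$ be a big face graph that is the skeleton of a unimodular triangulation $\Delta$ of $P$. The bounded faces of the weak dual correspond to the interior lattice points of $P$, and two of these faces share an edge exactly when the corresponding points are joined by an edge of $\Delta$. Passing to the skeleton changes neither the set of faces nor which pairs of them are adjacent. So $G$ has genus $g(P)$, and some interior lattice point is joined to all the others by edges of $\Delta$.

Translate this point to $O$. The only lattice points on an edge of $\Delta$ are its endpoints, so every interior lattice point is visible from $O$. Hence $O$ is the only even point of $P^\circ$, and Proposition \ref{prop:11} gives $g(P)\leq 11$.
\end{proof}

We end with two questions that the method leaves open.

\begin{itemize}
\item A computation in \cite[Appendix A]{mt} finds $73$ panoptigons of lattice width at least $3$, up to equivalence. The proof of Lemma \ref{lemma:four} shows that each non-collinear class spans one or two triangles along an edge centered at $O$. Does this lead to a short enumeration by hand?
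\item Morrison and Tewari also ask about higher dimensions. There the edge midpoints of a simplex need not reach every other parity class, and many simplices can share an edge. Is there a substitute for Lemma \ref{lemma:four} in dimension three?
\end{itemize}

\end{document}
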